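\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}
\newtheorem*{ton}{Tonelli's theorem}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}. }{\par\medskip}
\newenvironment{remk}{\par\medskip\noindent{\sc Remark}. }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}
\title{A short proof of the $C^0$ rigidity of the Poisson bracket for Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\sl We give a short proof of the following theorem of M.-C.~Arnaud.
On the cotangent bundle of a closed manifold, suppose that $F_k\to F$,
$G_k\to G$ and $\{F_k,G_k\}\to\Hc$ uniformly on compact sets, where the $F_k$
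and $F$ are Tonelli Hamiltonians and the $G_k$ and $G$ are $C^2$. Then
$\Hc=\{F,G\}$. The proof rests on one minimization, with free endpoints, over a
time interval that shrinks to a point.
\end{abstract}

\section{Introduction}

On a symplectic manifold $(N,\omega)$, a Hamiltonian, i.e.\ a $C^2$ function
$F:N\to\R$, determines a vector field $X_F$ by $dF=\omega(X_F,\cdot)$. The
derivative of a second Hamiltonian $G$ along the orbits of $X_F$ is the Poisson
bracket
$$\{G,F\}=dG(X_F)=-\{F,G\}.$$
Although it involves first derivatives, the bracket has some rigidity under
uniform limits, and V.~Humili\`ere \cite{Hum} raised the following problem.

\begin{ques}\label{Q}
{\rm (V.~Humili\`ere)} If $F_k\to F$, $G_k\to G$ and $\{F_k,G_k\}\to\Hc$
uniformly, all these functions being smooth, must $\Hc$ be equal to $\{F,G\}$?
\end{ques}

An example of L.~Polterovich, presented in \cite{Hum}, shows that some further
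hypothesis is needed. For compactly supported Hamiltonians, the answer is yes if
$\Hc=0$ (F.~Cardin and C.~Viterbo \cite{CV}; see M.~Entov and L.~Polterovich
\cite{EP} for a refinement) and, more generally, if the sequences come from a
pseudo-representation of a normed Lie algebra (V.~Humili\`ere \cite{Hum}).
L.~Buhovsky \cite{Buh} obtains a positive answer when
$\max(\|F_k-F\|,\|G_k-G\|)\,\|dG_k\|\to0$ for the uniform norms on each compact
set. These results rely on symplectic topology.

By variational methods, M.-C.~Arnaud \cite{Arn} answers question \ref{Q} when
the $F_k$ and $F$ are Tonelli. Our purpose is to simplify her proof, which is
the only earlier one that we know of.

\begin{nota}
Throughout, $M$ is a closed manifold with an auxiliary Riemannian metric. Points
of $T^*M$ are written $(q,p)$ and $\omega=dq\wedge dp$, so that
$X_F=(\partial_pF,-\partial_qF)$ in cotangent charts. We write $\|\cdot\|_K$ for
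the uniform norm on a set $K$.
\end{nota}

\begin{defin}
A Hamiltonian $H$ on $T^*M$ is {\em Tonelli} if $\partial_p^2H$ is everywhere
positive definite and $H(q,p)/\|p\|\to+\infty$ as $\|p\|\to\infty$, uniformly in
$q$.
\end{defin}

\begin{thm}[Arnaud]\label{main}
Let $F_k$, $F$ be Tonelli Hamiltonians and let $G_k$, $G$ be $C^2$ functions on
$T^*M$. Suppose that $F_k\to F$, $G_k\to G$ and
$\{F_k,G_k\}\to\Hc\in C^0(T^*M,\R)$, uniformly on compact sets. Then
$\{F,G\}=\Hc$.
\end{thm}

\begin{remk}
The proof below applies unchanged if $F$, $G$ and the $G_k$ are only $C^1$, with
$F$ superlinear and strictly convex on each fiber, and the $F_k$ still Tonelli.
\end{remk}

\subsection*{Ideas of the proof}

From \cite{Arn} we take the strategy of integrating $\{G_k,F_k\}$ along
action-minimizing orbits of $F_k$. We also take the idea, attributed there to
P.~Bernard, of locating these orbits by means of the defect in a convexity
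inequality. In \cite{Arn} the orbits have fixed endpoints and approximate a
whole arc of orbit of $F$. We make two changes.

\begin{enumerate}
\item The number $\{F,G\}(z)$ depends on $F$ only through the vector $X_F(z)$.
So we approximate only this vector, by chords of orbits of $F_k$ whose durations
$T_k$ tend to $0$.
\item The difficult component of $X_F(z)$ is $-\partial_qF(z)$, since nothing is
known about $\partial_qF_k$. We obtain it from a {\em boundary condition}. If
both endpoints are left free and a terminal cost $T_kf$ is added to the action,
the momentum of a minimizer starts at $0$ and ends at exactly $-T_k\,df$. When
$z=(a,0)$, we take an $f$ that touches $F(\cdot,0)$ from above at $a$ only. This
choice gives $df(a)=\partial_qF(z)$, and it also draws the minimizers to $z$.
\end{enumerate}

Terminal costs are familiar from the Lax--Oleinik semigroup \cite{Fa}, and
touching functions from the proof of stability of viscosity solutions
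\cite{CEL}.

Our orbits start on the zero section, so conservation of energy bounds them at
once. Several other steps of \cite{Arn} disappear: the convergence of the
inverse Legendre maps and of the Lagrangians, the strict minimality of short
orbits of $F$ and the Ascoli argument based on it, the construction of a
solution of the Hamilton--Jacobi equation, and the $L^2$ and almost everywhere
convergence of the momenta. What we quote is the classical Tonelli theory for a
single Hamiltonian, which \cite{Arn} uses as well.

\subsection*{Plan}
\begin{itemize}
\item Section \ref{S2} reduces theorem \ref{main} to two propositions.
\item Section \ref{S3} constructs the short orbits.
\item Section \ref{S4} computes the bracket from them.
\end{itemize}

\section{Structure of the proof of theorem \ref{main}}\label{S2}

The first proposition provides short orbits of $F_k$ that spend most of their
time near a given point $z$ and whose mean velocity is close to $X_F(z)$.

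\begin{prop}\label{orbits}
Let $F_k$, $F$ be Tonelli Hamiltonians with $F_k\to F$ uniformly on compact
sets, and let $z\in T^*M$. There is a compact set $K\ni z$ with the following
property. For every sequence of times $T_k>0$ tending to $0$, there exist, for
large $k$, orbits $x_k:[0,T_k]\to K$ of $X_{F_k}$ such that:
\begin{enumerate}
\item[\rm(a)] for every continuous function $\phi:K\to\R$,
$$\frac1{T_k}\int_0^{T_k}\phi(x_k(t))\,dt\longrightarrow\phi(z);$$
\item[\rm(b)] $x_k(0)\to z$, $x_k(T_k)\to z$ and, in a chart at $z$,
$$\frac{x_k(T_k)-x_k(0)}{T_k}\longrightarrow X_F(z).$$
\end{enumerate}
\end{prop}

The second one is an infinitesimal form of the ``simple principle'' of
\cite{Arn}. It involves no convexity.

\begin{prop}\label{principle}
Let $F_k$, $F$, $G_k$, $G$ be Hamiltonians, let $K\ni z$ be compact, and let
$x_k:[0,T_k]\to K$ be orbits of $X_{F_k}$ satisfying {\rm(a)} and {\rm(b)}. If
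$\{F_k,G_k\}\to\Hc$ uniformly on $K$ and $\|G_k-G\|_K/T_k\to0$, then
$\{F,G\}(z)=\Hc(z)$.
\end{prop}

To deduce theorem \ref{main}, fix $z\in T^*M$, take the set $K$ given by
proposition \ref{orbits}, and apply both propositions with
$T_k=\|G_k-G\|_K^{1/2}+1/k$.

\section{Proof of proposition \ref{orbits}}\label{S3}

We begin with a standard property of convex functions (compare
\cite[theorem 25.7]{Roc} and \cite[lemma 1]{Arn}).

\begin{lemma}\label{fiber}
$\partial_pF_k\to\partial_pF$ uniformly on each set $B_R=\{\|p\|\leq R\}$.
\end{lemma}

\begin{proof}
Let $(q,p)\in B_R$, let $\xi\in T_q^*M$ have norm $1$ and let $0<s\leq1$. By
convexity,
$$\xi\cdot\partial_pF_k(q,p)\leq\frac{F_k(q,p+s\xi)-F_k(q,p)}{s}
\leq\xi\cdot\partial_pF(q,p)+\rho(s)+\frac2s\|F_k-F\|_{B_{R+1}},$$
where $\rho$ is a modulus of continuity of $\partial_pF$ along the fibers of
$B_{R+1}$. Taking the supremum over $\xi$ and $(q,p)$ gives
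$\limsup_k\|\partial_pF_k-\partial_pF\|_{B_R}\leq\rho(s)$. Now let $s\to0$.
\end{proof}

Next we recall the classical facts that we need; see \cite[section 2]{Mat} or
\cite[chapters 2 and 3]{Fa}. A Tonelli Hamiltonian $H$ has a $C^2$ Lagrangian
$L(q,v)=\max_p\,(p\cdot v-H(q,p))$, and
\begin{equation}\label{legendre}
L(q,\partial_pH(q,p))=p\cdot\partial_pH(q,p)-H(q,p).
\end{equation}
For $T>0$, the action of an absolutely continuous curve $\gamma:[0,T]\to M$ is
$A(\gamma)=\int_0^TL(\gamma,\dot\gamma)\,dt$.

\begin{ton}
For every $C\in\R$, the set of absolutely continuous curves $\gamma:[0,T]\to M$
with $A(\gamma)\leq C$ is compact in the uniform topology. If $\gamma$ minimizes
$A$ among the curves with the same endpoints, then $\gamma$ is $C^2$ and
$(\gamma,\partial_vL(\gamma,\dot\gamma))$ is an orbit of $X_H$.
\end{ton}

Freeing the endpoints yields the usual transversality conditions.

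\begin{lemma}\label{free}
Let $f\in C^1(M,\R)$. The functional
$J(\gamma)=\frac1TA(\gamma)+f(\gamma(T))$ has a minimizer $Q$ among all
absolutely continuous curves $[0,T]\to M$. It is the projection of an orbit
$(Q,P)$ of $X_H$ such that
$$P(0)=0,\qquad P(T)=-T\,df(Q(T)).$$
\end{lemma}

\begin{proof}
The action has compact sublevel sets, and $\gamma\mapsto f(\gamma(T))$ is
continuous and bounded. Hence $J$ has compact sublevel sets and attains its
minimum at some curve $Q$. This curve minimizes $A$ for its own endpoints, so it
lifts to an orbit $(Q,P)$ with $P=\partial_vL(Q,\dot Q)$. The first variation of
$TJ$ in the direction of a vector field $w$ along $Q$ then reduces to the
boundary terms
$$\bigl(P(T)+T\,df(Q(T))\bigr)\cdot w(T)-P(0)\cdot w(0).$$
It must vanish, and $w(0)$, $w(T)$ are arbitrary.
\end{proof}

\begin{proof}[Proof of proposition \ref{orbits}]
For $u\in C^\infty(M,\R)$, the map $(q,p)\mapsto(q,p+du(q))$ is a symplectic
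diffeomorphism, and composition with it preserves the hypotheses. We may
therefore assume that $z=(a,0)$.

\medskip\noindent{\em The compact set.}
Choose $c>\max_MF(\cdot,0)$, then $R>0$ such that $F>c$ on $\{\|p\|=R\}$, and
put $K=B_R$. For large $k$ we have $F_k<c$ on the zero section and $F_k>c$ on
$\{\|p\|=R\}$. Since $F_k$ is constant along its orbits, those that start on the
zero section stay in $K$. By lemma \ref{fiber}, there is a constant $V$ with
$\|\partial_pF_k\|_K\leq V$ for all $k$.

\medskip\noindent{\em The orbits.}
Choose a smooth function $\psi\geq0$ on $M$ that vanishes exactly at $a$, and
set
$$f(q)=F(q,0)+\psi(q).$$
Lemma \ref{free}, applied with $H=F_k$ and $T=T_k$, gives a functional $J_k$ and
an orbit $x_k=(Q_k,P_k)$ of $X_{F_k}$ such that $Q_k$ minimizes $J_k$ and
\begin{equation}\label{boundary}
P_k(0)=0,\qquad P_k(T_k)=-T_k\,df(Q_k(T_k)).
\end{equation}
In particular, $x_k$ stays in $K$ for large $k$.

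\medskip\noindent{\em Proof of {\rm(a)}.}
Consider the continuous function
$$\Phi(q,p)=p\cdot\partial_pF(q,p)-F(q,p)+f(q).$$
We have $\Phi(q,0)=\psi(q)$, and the strict convexity of $F(q,\cdot)$ gives
$\Phi(q,p)>\psi(q)$ for $p\neq0$. Thus $\Phi\geq0$, and $\Phi$ vanishes only at
$z$.

Let $(Q,P):[0,T_k]\to K$ be any continuous curve with
$\dot Q=\partial_pF_k(Q,P)$. By (\ref{legendre}),
$$J_k(Q)=\frac1{T_k}\int_0^{T_k}
\Bigl(P\cdot\partial_pF_k(Q,P)-F_k(Q,P)+f(Q(T_k))\Bigr)\,dt.$$
As $Q$ has length at most $VT_k$, it follows that
\begin{equation}\label{mean}
\Bigl|J_k(Q)-\frac1{T_k}\int_0^{T_k}\Phi(Q,P)\,dt\Bigr|\leq\varepsilon_k,
\end{equation}
where
$\varepsilon_k=R\|\partial_pF_k-\partial_pF\|_K+\|F_k-F\|_K+VT_k\|df\|_M$
tends to $0$.

We apply (\ref{mean}) to $x_k$ and to the curve $(\sigma_k,0)$, where $\sigma_k$
solves $\dot\sigma_k=\partial_pF_k(\sigma_k,0)$ with $\sigma_k(0)=a$. Since
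$J_k(Q_k)\leq J_k(\sigma_k)$, and $\sigma_k$ stays within distance $VT_k$ of $a$
on $[0,T_k]$, we get
\begin{equation}\label{small}
0\leq\frac1{T_k}\int_0^{T_k}\Phi(x_k)\,dt
\leq\frac1{T_k}\int_0^{T_k}\psi(\sigma_k)\,dt+2\varepsilon_k\longrightarrow0.
\end{equation}
Now let $\phi:K\to\R$ be continuous and let $\delta>0$. On the compact subset of
$K$ where $|\phi-\phi(z)|\geq\delta$, the function $\Phi$ has a positive lower
bound. Hence $|\phi-\phi(z)|\leq\delta+C_\delta\Phi$ on $K$ for some constant
$C_\delta$. As $\delta$ is arbitrary, (\ref{small}) implies (a).

\medskip\noindent{\em Proof of {\rm(b)}.}
By (a), the mean of $\psi$ along $Q_k$ tends to $0$, so $Q_k(t_k)\to a$ for some
$t_k\in[0,T_k]$. As $Q_k$ has length at most $VT_k$, it converges uniformly to
$a$. By (\ref{boundary}), both endpoints of $x_k$ then tend to $z$. In a
cotangent chart above a neighbourhood of $a$, lemma \ref{fiber} and (a) give
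$$\frac{Q_k(T_k)-Q_k(0)}{T_k}=\frac1{T_k}\int_0^{T_k}\partial_pF_k(x_k)\,dt
\longrightarrow\partial_pF(z);$$
here (a) is applied to the components of $\partial_pF$, multiplied by a cutoff
function of $q$ equal to $1$ near $a$. Finally, (\ref{boundary}) and
$d\psi(a)=0$ give
$$\frac{P_k(T_k)-P_k(0)}{T_k}=-df(Q_k(T_k))\longrightarrow-df(a)
=-\partial_qF(z).$$
These two limits are the components of $X_F(z)$.
\end{proof}

\section{Proof of proposition \ref{principle}}\label{S4}

Since $x_k$ is an orbit of $X_{F_k}$,
$$\frac{G_k(x_k(T_k))-G_k(x_k(0))}{T_k}
=-\frac1{T_k}\int_0^{T_k}\{F_k,G_k\}(x_k(t))\,dt.$$
The right-hand side tends to $-\Hc(z)$, by the uniform convergence of the
brackets on $K$ and by (a). On the left-hand side, replacing $G_k$ by $G$ causes
an error of at most $2\|G_k-G\|_K/T_k$, which tends to $0$. As $G$ is $C^1$,
property (b) then shows that the left-hand side tends to
$dG(X_F)(z)=-\{F,G\}(z)$. Therefore $\{F,G\}(z)=\Hc(z)$. \qed

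\end{document}
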